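\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{{\rm Aut}}

\title[Automorphisms and subquadratic growth]{A short proof of the Cyr--Kra theorem on shifts of subquadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B10 (primary), 68R15}
\keywords{subshift, automorphism, block complexity, local period}

\begin{document}

\begin{abstract}
Cyr and Kra proved that every automorphism of a topologically transitive shift of subquadratic growth has a positive power that is a power of the shift. Their argument relies on a weak form of Nivat's conjecture due to Quas and Zamboni. We give a short, self-contained proof. The pigeonhole principle produces one periodic strip in the spacetime diagram of the automorphism, and two minimal counterexample arguments then show that the whole diagram is periodic.
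\end{abstract}

\maketitle

\section{Introduction}

This note concerns the symmetries of subshifts that have few words. Let $\A$ be a finite alphabet and let $\sigma$ be the left shift on $\A^{\Z}$. A \emph{subshift} is a nonempty closed set $X\subseteq\A^{\Z}$ with $\sigma X=X$, and its \emph{automorphism group} $\Aut(X)$ consists of the homeomorphisms of $X$ commuting with $\sigma$. We write $P_X(n)$ for the number of words of length $n$ that occur in $X$.

Exponential growth of $P_X$ leaves room for many automorphisms. For example, Hedlund~\cite{Hedlund} and Boyle, Lind, and Rudolph~\cite{BLR} found copies of all finite groups in the automorphism groups of nontrivial full shifts and mixing shifts of finite type. At the other extreme, the powers of $\sigma$ have finite index in $\Aut(X)$ when $X$ is transitive and $P_X$ grows linearly~\cite{CKlinear}; see also~\cite{DDMP} for minimal shifts. Between these lies the following result, in which a group is called \emph{periodic} if all of its elements have finite order.

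\begin{theorem}[Cyr and Kra~\cite{CK}]\label{thm:main}
Let $(X,\sigma)$ be a topologically transitive subshift such that
\begin{equation}\label{eq:subquadratic}
\liminf_{n\to\infty}\frac{P_X(n)}{n^2}=0,
\end{equation}
and let $H=\langle\sigma\rangle$. Then the group $\Aut(X)/H$ is periodic.
\end{theorem}

The hypotheses hold for Sturmian, Arnoux--Rauzy, and linearly recurrent shifts, among others. Pavlov and Schmieding~\cite{PS} use the theorem to prove that $\Aut(X)/H$ is locally finite when the growth is very close to linear.

The proof in~\cite{CK} turns an automorphism into colorings of $\Z^2$, and its main input is that a coloring with few patterns is periodic. Nivat conjectured that this holds whenever there are at most $nk$ patterns on an $n\times k$ rectangle. Epifanio, Koskas, and Mignosi~\cite{EKM} proved it with the bound $nk/144$. Quas and Zamboni~\cite{QZ} proved it with $nk/16$, and a uniform version of their theorem is what~\cite{CK} uses. Stronger results have since been obtained through nonexpansive subdynamics~\cite{CKnivat} and polynomial ideals~\cite{KS}, and the archive~\cite{Ilin} lists a formalized proof of the full conjecture. We use none of these results. The only facts we quote are the Curtis--Hedlund--Lyndon Theorem and the existence of a dense orbit in a transitive system.

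We close the introduction by describing the argument and its sources. As in~\cite{CK}, we pass to a coloring of $\Z^2$, but we do so only for one point with dense orbit, so there is no need to compare the periods of different points. We work at the \emph{first} scale at which this coloring has few patterns. Since there are few patterns, every site has a short local period. Since the scale is the first, some pattern extends uniquely, and this pattern repeats along an entire line. Any other pattern can be slid toward this line by local periods until it either acquires a local period parallel to the line or lands in the periodic strip around it. Thus all sites have local periods in a common direction, and what remains is a one dimensional problem.

The individual devices have precedents. Obtaining local periods by pigeonhole goes back to~\cite{EKM,QZ}; see~\cite[Section~5]{DR}. Cyr and Kra showed that slow growth yields uniquely extendable words~\cite[Lemma~3.1]{CKstretched}, and that automorphisms which fix such a word locally preserve all of its occurrences~\cite[Section~2]{CKslow}. Lemma~\ref{lem:strip} below adapts these two ideas to the plane. Grandjean, Hellouin de Menibus, and Vanier~\cite{GHV} slide patterns along periods to bring them together, and periodicity is spread outward from a strip, by counting arguments, in~\cite{CKnivat,Szabados}. Our final step is a version of the argument of Fine and Wilf~\cite{FW}. What we contribute is the short route through these ideas, whose key step is Lemma~\ref{lem:parallel}. Our account of~\cite{EKM,QZ} relies on the descriptions in~\cite{CK,DR,KS}, and we have not examined the proof listed in~\cite{Ilin}.

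\section{Complexity}

\subsection{One dimensional shifts}
We give $\A^{\Z}$ the product topology and use the convention $(\sigma x)(i)=x(i+1)$. A subshift $X$ is \emph{topologically transitive} if for all nonempty open $U,V\subseteq X$ there is $i\in\Z$ with $\sigma^iU\cap V\neq\emptyset$. By the Baire Category Theorem, this is equivalent to the existence of $x\in X$ whose orbit $\{\sigma^ix\colon i\in\Z\}$ is dense. Every word in $X$ extends to the right, so $P_X$ is nondecreasing. We say that $X$ has \emph{subquadratic growth} if it satisfies~\eqref{eq:subquadratic}.

The Curtis--Hedlund--Lyndon Theorem~\cite{Hedlund} states that each $\varphi\in\Aut(X)$ has a \emph{range}: an integer $N\geq0$ such that, for $x\in X$, the symbol $(\varphi x)(0)$ is a function of $x(-N),\dots,x(N)$. If $N$ is a range for both $\varphi$ and $\varphi^{-1}$, then $N|t|$ is a range for $\varphi^t$ for every $t\in\Z$.

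\subsection{Two dimensional shifts}
Let $\|\cdot\|$ be the maximum norm on $\R^2$ and fix a coloring $\eta\colon\Z^2\to\A$. It is \emph{periodic} if there is a nonzero $w\in\Z^2$ such that $\eta(z+w)=\eta(z)$ for all $z\in\Z^2$. For $z,z'\in\Z^2$ and an integer $s\geq0$, write
\[
z\sim_s z'\quad\text{if}\quad \eta(z+y)=\eta(z'+y)\text{ for all }y\in\Z^2\text{ with }\|y\|\leq s.
\]
Let $p_\eta(s)$ be the number of classes of this equivalence relation, that is, the number of patterns of $\eta$ on a square of side $2s+1$. The relation $\sim_s$ becomes finer as $s$ increases, and for $y\in\Z^2$ with $\|y\|\leq s$,
\begin{equation}\label{eq:translate}
z\sim_s z'\quad\Longrightarrow\quad z+y\sim_{s-\|y\|}z'+y.
\end{equation}

\subsection{Automorphisms and $\Z^2$ configurations}
Following~\cite{CK}, we associate to $\varphi\in\Aut(X)$ and $x\in X$ the coloring
\[
\eta_{\varphi,x}(i,j):=(\varphi^jx)(i).
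\]

\begin{lemma}\label{lem:transfer}
If $X$ has subquadratic growth and $\eta=\eta_{\varphi,x}$, then
\[
\liminf_{R\to\infty}\frac{p_\eta(R)}{R^2}=0.
\]
\end{lemma}

\begin{proof}
Let $N$ be a range for $\varphi$ and $\varphi^{-1}$. Given $(i,j)\in\Z^2$, put $\xi=\sigma^i\varphi^jx\in X$, so that $\eta(i+s,j+t)=(\varphi^t\xi)(s)$. For $|s|,|t|\leq R$, this symbol is determined by the restriction of $\xi$ to $[-(N+1)R,(N+1)R]$. Hence
\[
p_\eta(R)\leq P_X\bigl((2N+2)R+1\bigr).
\]
For $R_m=\lfloor(m-1)/(2N+2)\rfloor$ this gives $p_\eta(R_m)\leq P_X(m)$. Since $m/R_m\to2N+2$, the lemma follows from~\eqref{eq:subquadratic}.
\end{proof}

\section{Shifts of subquadratic growth}

We prove the following criterion directly. As a statement it is weaker than the theorem of~\cite{QZ}, but it is all that we need.

\begin{theorem}\label{thm:plane}
If $\eta\colon\Z^2\to\A$ satisfies $p_\eta(R)\leq R^2/16$ for some positive integer $R$, then $\eta$ is periodic.
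\end{theorem}

Fix such a coloring, take the \emph{least} such $R$, and set
\[
n:=\lfloor R/4\rfloor,\qquad r:=R-n.
\]
Since $p_\eta(R)\geq1$, we have $n\geq1$ and so $r<R$. Also $r\geq3R/4\geq3n$. The minimality of $R$ gives $p_\eta(r)>r^2/16\geq\frac{9}{16}\,p_\eta(R)$. Therefore
\begin{equation}\label{eq:scale}
p_\eta(R)<(n+1)^2\qquad\text{and}\qquad p_\eta(R)<2p_\eta(r).
\end{equation}

\begin{definition}
A vector $u\in\Z^2$ with $0<\|u\|\leq n$ is an \emph{$s$-period at $z$} if
\[
z-u\sim_s z\sim_s z+u.
\]
\end{definition}

The two inequalities in~\eqref{eq:scale} yield the two parts of the next lemma.

\begin{lemma}\label{lem:strip}
\leavevmode
\begin{enumerate}
\item There is an $r$-period at every $z\in\Z^2$.
\item After translating $\eta$, there is $v\in\Z^2$ with $0<\|v\|\leq n$ such that $jv\sim_r0$ for all $j\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $p_\eta(R)<(n+1)^2$, there are distinct $a,b\in\{0,\dots,n\}^2$ with $z+a\sim_Rz+b$. Translating by $-a$ and by $-b$ in~\eqref{eq:translate} shows that $b-a$ is an $r$-period at $z$.

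(2) Each $\sim_r$ class is a union of $\sim_R$ classes. Since $p_\eta(R)<2p_\eta(r)$, some $\sim_r$ class $C$ is a single $\sim_R$ class. Translate $\eta$ so that $0\in C$, and let $v$ be an $r$-period at $0$. If $z\in C$, then $z\sim_R0$, and so~\eqref{eq:translate} gives $z\pm v\sim_r\pm v\sim_r0$. Thus $C$ is closed under adding $\pm v$, and it contains $\Z v$.
\end{proof}

Fix this translate of $\eta$ and this vector $v$. We show that the direction of $v$ works at every site.

\begin{lemma}\label{lem:parallel}
At every $z\in\Z^2$ there is an $n$-period parallel to $v$.
\end{lemma}

\begin{proof}
Call $z$ \emph{bad} if there is no such period at $z$. By~\eqref{eq:translate}, whether $z$ is bad depends only on its $\sim_{2n}$ class. Suppose that bad sites exist, and choose one, $z$, for which the integer $|\det(v,z)|$ is least.

Let $u$ be an $r$-period at $z$. Since $z$ is bad, $u$ is not parallel to $v$, and we can write
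\[
z=\alpha v+\beta u\qquad\text{with }\alpha,\beta\in\R.
\]
Since $r\geq2n$, both $z+u$ and $z-u$ are bad. The choice of $z$ then gives $|\beta|\leq|\beta\pm1|$, that is, $|\beta|\leq1/2$.

Take $j\in\Z$ with $|\alpha-j|\leq1/2$. Then $y:=z-jv$ satisfies $\|y\|\leq n/2+n/2=n$. By Lemma~\ref{lem:strip}, we have $(j-1)v\sim_rjv\sim_r(j+1)v$. Translating by $y$ and using $r-n\geq n$, we obtain $z-v\sim_nz\sim_nz+v$. So $z$ is not bad, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Fix $z_0\in\Z^2$ and let $w$ be an $n$-period at $z_0$ parallel to $v$. We claim that $\eta(z+w)=\eta(z)$ for every $z$ on the line $L=(z_0+\R v)\cap\Z^2$.

If not, let $z\in L$ be a counterexample closest to $z_0$. Since $z_0\sim_nz_0+w$, we have $\|z-z_0\|>n$. Let $w'$ be an $n$-period at $z$ parallel to $v$, with its sign chosen so that it points from $z$ toward $z_0$. Then $z+w'\in L$ is closer to $z_0$ than $z$ is. But $z+w'\sim_nz$ and $\|w\|\leq n$, so
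\[
\eta(z+w'+w)=\eta(z+w)\neq\eta(z)=\eta(z+w').
\]
This contradicts the choice of $z$ and proves the claim.

Let $h$ be a shortest nonzero integer vector parallel to $v$. Then $w=qh$ for an integer $q$ with $1\leq|q|\leq n$, and so the claim gives $\eta(z_0+n!\,h)=\eta(z_0)$. As $z_0$ was arbitrary, $\eta$ has period $n!\,h$.
\end{proof}

It remains to return to one dimension.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi\in\Aut(X)$ and let $x\in X$ have dense orbit. By Lemma~\ref{lem:transfer} and Theorem~\ref{thm:plane}, the coloring $\eta_{\varphi,x}$ has a period $(a,b)\neq(0,0)$. Reading this along the row $j=0$ gives $\sigma^a\varphi^bx=x$. The map $\sigma^a\varphi^b$ is continuous and commutes with $\sigma$, so it fixes the orbit closure of $x$ pointwise. Thus it is the identity on $X$.

If $b\neq0$, then $\varphi^b=\sigma^{-a}\in H$. If $b=0$, then $\sigma^a$ is the identity with $a\neq0$, so $X$ and $\Aut(X)$ are finite. In both cases $\varphi$ has finite order in $\Aut(X)/H$.
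\end{proof}

\end{document}
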